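# The Erdős–Rényi bound for random subset sums is sharp up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let f(N) be the number of random elements needed for their subset sums to cover any abelian group of order N with probability 1/2. In 1965 Erdős and Rényi proved that f(N) ≤ log₂N + log₂log N + O(1). We prove a matching lower bound for every N. This determines f up to an additive constant and solves a problem of Ma and Tang. We also show that, in every abelian group, log₂N + log₂log N + O_ε(1) random elements make all representation counts equal to within a factor 1 ± ε. The main tool is a Poisson approximation that remains valid when the mean is of order log N.

## 1. Introduction

Logarithms without a base are natural, and "whp" means with probability tending to 1.

Let f(N) be the least k with the following property: for every abelian group G of order N, the subset sums of a uniformly random k-element subset of G cover G with probability at least 1/2. Trivially f(N) ≥ log₂N.

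### Previous results

Erdős and Rényi [7] proved that

$$f(N)\le \log_2N+\log_2\log N+O(1).$$

Erdős and Hall [6] proved that f(N) ≥ log₂N + log₂log log N − O(1). Erdős [4] conjectured that the upper bound cannot be improved to log₂N + o(log log N). This is Problem 543 in Bloom's list of Erdős problems. Ma and Tang [11] recently confirmed the conjecture by showing that, for primes p,

$$f(p)\ge \log_2p+\left(\tfrac12-o(1)\right)\log_2\log p .$$

This is the best previous lower bound. They posed the problem [11, Section 4] of determining

$$c_*=\limsup_{N\to\infty}\frac{f(N)-\log_2N}{\log\log N}\in\left[\frac1{2\log 2},\frac1{\log 2}\right].$$

There is a companion question about uniformity. For 0 < ε < 1, define g_ε(N) in the same way as f(N), but require every element of G to have between (1−ε)2^k/N and (1+ε)2^k/N representations. Erdős and Rényi [7] proved that g_ε(N) ≤ (2+o(1))log₂N. Erdős and Hall [5] improved this to

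$$g_\varepsilon(N)\le\log_2N+O_\varepsilon\left(\frac{\log N\,\log\log\log N}{\log\log N}\right).$$

I know of no better bound for general groups. For vector spaces over a fixed prime field, Lund's work on linear hashing [10] gives log₂N + log₂log N + O(1) at any fixed ε and failure probability.

### New results

**Theorem 1.** Put L = log₂N + log₂log N. For all sufficiently large N,

$$L-4.17<f(N)\le\lceil L+o(1)\rceil .$$

In particular c_* = 1/log 2, and the upper limit defining c_* is a limit. Moreover, g_ε(N) = L + O_ε(1) for every fixed 0 < ε < 1.

This follows from two theorems about individual groups. Let G be abelian of order N, and let a₁, a₂, … be independent uniform elements of G. Write

$$R_k(x)=\#\Big\{v\in\{0,1\}^k:\sum_{i=1}^k v_ia_i=x\Big\},\qquad d_k(r)=\#\{x\in G:R_k(x)=r\},$$

$$\lambda=\lambda_k=2^k/N,\qquad \kappa=|2G|=|\{2x:x\in G\}| .$$

**Theorem 2 (Poisson law).** Suppose that κ → ∞ and that λ is bounded below by a positive constant.

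(a) If λ ≤ (log κ)/18, then d_k(0)/(Ne^{−λ}) → 1 in probability. In particular, whp the subset sums do not cover G.

(b) If λ ≤ (log κ)/40, then whp

$$\max_{r\ge0}\left|\frac{d_k(r)}N-\frac{e^{-\lambda}\lambda^r}{r!}\right|\le\kappa^{-1/20}.$$

Erdős and Hall [6] proved a Poisson law for k = log₂N + O(1), assuming that G has o(N) elements of each fixed order. Theorem 2 needs this assumption only for order 2, where it is necessary (see the end of Section 4). It also allows λ to grow logarithmically. The argument of [11] gives the conclusion of (a) for prime N and λ ≤ (log N)^α with α < 1/2.

**Theorem 3 (upper bounds for all groups).** Fix η > 0 and 0 < ε < 1, and put I(ε) = (1+ε)log(1+ε) − ε. Let G be any abelian group of order N → ∞.

(a) If λ ≥ (1+η)log N, then whp the subset sums cover G.

(b) If λ ≥ (1+η)(log N)/I(ε), then whp |R_k(x) − λ| < ελ for all x ∈ G.

Thus, whenever κ ≥ N^c for a fixed c > 0, the first k at which G is covered is whp L + O_c(1). This includes all cyclic groups and all groups with no direct summand ℤ/2. Some condition on G is needed, since m + t random elements cover 𝔽₂^m with probability at least 1 − 2^{−t}.

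### Method and credits

Our use of Poisson approximation resembles the scheme that Benjamini, Yadin and Zeitouni [3] used for the longest arithmetic progression in a random set. They count rare arithmetic patterns, bound the number of overlapping pairs of patterns, and deduce a Poisson estimate for the probability that no pattern occurs. Their tool is the Chen–Stein bound B₁ + B₂ of Arratia, Goldstein and Gordon [2].

Our events are pairwise independent but all depend on the same few variables, so there is no useful dependency graph. Lemma 4 is a substitute. In it, an "overlap" is an independent family together with one further event that depends on it. Only the first dependency in a family is ever counted. This avoids the enumeration of all low-rank matrices, which restricts [11] to means below √(log N).

Sieving over linearly independent families goes back to Schmidt's work on random lattices [13]; see also Klartag [9]. The proof of Lemma 4 uses the standard decomposition from the combinatorial sieve. Lemma 6 is a modular version of an argument of Odlyzko [12]. The squaring argument in Section 5 is due to Erdős and Rényi [7]. It also appears in linear hashing [1], where Jaber, Kumar and Zuckerman [8] applied it to exponential potentials.

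## 2. Poisson approximation without a dependency graph

Let (A_v)_{v∈V} be a finite family of events. Put A_S = ⋂_{v∈S}A_v, and let X = {v : A_v occurs}. Let 𝓕 be a nonempty family of subsets of V that is closed under taking subsets. Suppose that, for some ρ ∈ (0,1],

$$\mathbb P(A_S)=\rho^{|S|}\qquad\text{for all }S\in\mathcal F .$$

Let ∂𝓕 be the set of pairs (S,w) with S ∈ 𝓕, w ∈ V∖S and S∪{w} ∉ 𝓕. For τ > 0 define

$$B_1=\sum_{(S,w)\in\partial\mathcal F}(\tau\rho)^{|S|+1},\qquad B_2=\sum_{(S,w)\in\partial\mathcal F}\tau^{|S|+1}\,\mathbb P(A_{S\cup\{w\}}).$$

**Lemma 4.** If the complex numbers z_v satisfy |z_v| ≤ 1 and |z_v − 1| ≤ τ, then

$$\Big|\mathbb E\prod_{v\in X}z_v-\prod_{v\in V}\big(1+\rho(z_v-1)\big)\Big|\le B_1+B_2 .$$

*Proof.* Order V. Put t_v = z_v − 1 and t_U = ∏_{v∈U}t_v, so that ∏_{v∈X}z_v = Σ_{U⊆X}t_U.

Each U ∉ 𝓕 has a unique shortest initial segment that is not in 𝓕. This segment has the form S∪{w}, where (S,w) ∈ ∂𝓕 and w exceeds every element of S. The rest of U is an arbitrary set of elements larger than w. Grouping the terms accordingly gives

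$$\prod_{v\in X}z_v=\sum_{\substack{S\in\mathcal F\\ S\subseteq X}}t_S+\sum_{\substack{(S,w)\in\partial\mathcal F,\ w>S\\ S\cup\{w\}\subseteq X}}t_S\,t_w\prod_{\substack{v\in X\\ v>w}}z_v .$$

The last product has modulus at most 1. Taking expectations,

$$\Big|\mathbb E\prod_{v\in X}z_v-\sum_{S\in\mathcal F}\rho^{|S|}t_S\Big|\le B_2 .$$

The same argument applies to fully independent events of probability ρ. It shows that ∏_v(1+ρt_v) is within B₁ of the same sum. ∎

## 3. Counting overlaps in the cube

In this section N ≥ 2, V = {0,1}^n and μ = 2^n/N. Let a = (a₀, a₁, …, a_n) be uniform in G^{n+1}. For v ∈ V put

$$\tilde v=(1,v)\in\mathbb Z^{n+1},\qquad A_v=\{\tilde v\cdot a=0\}.$$

Call S ⊆ V *free* if the vectors ṽ, v ∈ S, are linearly independent modulo every prime dividing N. Let 𝓕 be the family of free sets. It is closed under taking subsets and contains all singletons.

Say that w is *q-spanned* by S if w̃ is congruent modulo q to an integer combination of the ṽ, v ∈ S. Let 𝒬 consist of the odd primes dividing N, together with 4 if 4 divides N. Then |𝒬| ≤ log₂N.

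**Lemma 5.** For every U ⊆ V we have P(A_U) ≥ N^{−|U|}, with equality if U is free. If (S,w) ∈ ∂𝓕, then at least one of the following holds:

(i) w is q-spanned by S for some q ∈ 𝒬;

(ii) w is 2-spanned by S, and P(A_{S∪{w}}) ≤ N^{−|S|}/κ.

*Proof.* Write the dual group Ĝ additively, and let Ĝ[q] be its subgroup of elements killed by q. The image of the homomorphism a ↦ (ṽ·a)_{v∈U} has annihilator

$$K(U)=\Big\{(\chi_v)\in\hat G^U:\ \sum_{v\in U}\tilde v\,\chi_v=0\text{ in }\hat G^{n+1}\Big\}.$$

Hence P(A_U) = |K(U)|N^{−|U|} ≥ N^{−|U|}.

If K(U) ≠ 0, it contains an element of some prime order p dividing N. Applying a suitable linear functional on the 𝔽_p-vector space Ĝ[p] gives a nontrivial dependence among the ṽ modulo p. So K(U) = 0 when U is free.

Now let (S,w) ∈ ∂𝓕 and K = K(S∪{w}). Since K(S) = 0, the map (χ_v) ↦ χ_w is injective on K.

Suppose that K has an element (χ_v) of order q ∈ 𝒬. Then χ_w has order q. Characters of a subgroup extend to the whole group, so there is a homomorphism φ: Ĝ[q] → ℤ/q with φ(χ_w) = 1. Applying φ to the relation gives

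$$\tilde w\equiv-\sum_{v\in S}\varphi(\chi_v)\tilde v\pmod q,$$

so (i) holds.

Therefore, if (i) fails, K is killed by 2, and |K| ≤ |Ĝ[2]| = N/κ. This gives the probability bound in (ii). Finally, S is free and S∪{w} is not, so w is p-spanned by S for some prime p dividing N. If (i) fails, then p = 2. ∎

The next estimate is the main counting step. It is uniform in q.

**Lemma 6.** Let q ∈ 𝒬 and j ≥ 1. The number of pairs (S,w) such that S is free, |S| = j, and w ∈ V∖S is q-spanned by S is at most

$$\frac{2^{nj}}{j!}\left(\frac83\right)^j\left(\frac34\right)^n .$$

*Proof.* Let p be the prime dividing q. We use two elementary facts. In both, y is uniform in {0,1}^j.

*Fact A. A subspace of 𝔽_p^j of codimension d contains y with probability at most 2^{−d}.* Indeed, the points of the subspace are determined by some j − d of their coordinates.

*Fact B. If c ∈ (ℤ/q)^j has at least two nonzero entries, then P(c·y ∈ {0,1}) ≤ 3/4.* Let α and β be two nonzero entries, and condition on the other coordinates of y. The four equally likely values of c·y are b, b+α, b+β and b+α+β, for some b. If the first three lie in {0,1}, then either b = 0 and α = β = 1, or b = 1 and α = β = −1. The fourth value is then 2 or −1. Neither lies in {0,1} modulo q, because q ≥ 3.

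Let y₀ = (1,…,1) ∈ ℤ^j, and let y₁, y₂, … be independent and uniform in {0,1}^j. The matrix with columns y₀, …, y_n has rows ṽ₁, …, ṽ_j, where v₁, …, v_j are independent and uniform in V. Let T be the first index such that y₀, …, y_T span 𝔽_p^j. The rows are independent modulo p exactly when T ≤ n.

While the span of the columns has codimension d ≥ 1, the waiting time until it grows is geometric, with failure probability π ≤ 2^{−d} by Fact A. The conditional expectation of 4/3 raised to this waiting time is

$$\frac43\cdot\frac{1-\pi}{1-4\pi/3}\le\frac43\left(1+\frac1{3\cdot2^d-4}\right).$$

Since 3·2^d − 4 ≥ 2^{d+1} for d ≥ 2, multiplying over d = 1, …, j−1 gives

$$\mathbb E(4/3)^T\le \tfrac32e^{1/4}(4/3)^{j-1}\le2(4/3)^{j-1}.\tag{1}$$

If T ≤ n, let Y be the number of w ∈ V∖{v₁,…,v_j} that are q-spanned by {v₁,…,v_j}. Otherwise let Y = 0. Each w counted by Y is determined by a coefficient vector c ∈ (ℤ/q)^j satisfying

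$$c\cdot y_0=1,\qquad c\cdot y_l\in\{0,1\}\quad(1\le l\le n).\tag{2}$$

This c is not a standard basis vector, since w is not one of the v_i. Its entries sum to 1, so at least two of them are nonzero.

Condition on T ≤ n and on y₁, …, y_T. Among y₀, …, y_T there are j columns, including y₀, that form a matrix invertible modulo p, and hence modulo q. So at most 2^{j−1} vectors c satisfy the conditions in (2) with l ≤ T. By Fact B, each of them that has two nonzero entries satisfies the remaining conditions with probability at most (3/4)^{n−T}. By (1),

$$\mathbb EY\le2^{j-1}(3/4)^n\,\mathbb E(4/3)^T\le(8/3)^j(3/4)^n .$$

There are 2^{nj} ordered tuples (v₁,…,v_j), and each free set of size j arises from j! of them. The lemma follows. ∎

**Proposition 7.** Let 1 ≤ τ ≤ 2, and suppose that |z_v| ≤ 1 and |z_v − 1| ≤ τ for all v ∈ V. With X = {v : ṽ·a = 0},

$$\Big|\mathbb E\prod_{v\in X}z_v-\exp\Big(\frac1N\sum_{v\in V}(z_v-1)\Big)\Big|\le4(\log_2N)\left(\frac34\right)^ne^{8\tau\mu/3}+\frac{5e^{2\tau\mu}}{\kappa}.$$

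*Proof.* By Lemma 5, Lemma 4 applies with ρ = 1/N, and B₁ ≤ B₂.

Consider the pairs (S,w) ∈ ∂𝓕 with |S| = j. For pairs of type (i), use Lemma 6 and the bound P(A_{S∪{w}}) ≤ P(A_S) = N^{−j}. For pairs of type (ii), there are at most 2^{nj}/j! choices of S, and at most 2^j choices of w for each. Hence

$$B_2\le\tau\sum_{j\ge1}\frac{(\tau\mu)^j}{j!}\left(|\mathcal Q|\left(\frac83\right)^j\left(\frac34\right)^n+\frac{2^j}\kappa\right)\le2(\log_2N)\left(\frac34\right)^ne^{8\tau\mu/3}+\frac{2e^{2\tau\mu}}\kappa .$$

It remains to replace the product in Lemma 4 by an exponential. The numbers 1+(z_v−1)/N and e^{(z_v−1)/N} both have modulus at most 1. They differ by at most 2/N², because Re(z_v−1) ≤ 0. So their products over V differ by at most 2μ/N ≤ e^{2τμ}/κ. ∎

## 4. Proof of Theorem 2

With the convention 0⁰ = 1, define

$$\Phi_k(z)=\frac1N\sum_{x\in G}z^{R_k(x)}=\sum_{r\ge0}\frac{d_k(r)}Nz^r .$$

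Suppose that |z| ≤ 1 and |z−1| ≤ τ, where 1 ≤ τ ≤ 2. Let x and y be uniform in G, independent of each other and of a₁, …, a_k.

*First moment.* Take n = k and a₀ = −x in Section 3. Then |X| = R_k(x). So Proposition 7, with every z_v = z, estimates EΦ_k(z). The main term is e^{λ(z−1)}.

*Second moment.* Take n = k+1 and use the vector (−x, a₁, …, a_k, x−y), which is uniform in G^{k+2}. Now X has R_k(x) elements with v_{k+1} = 0 and R_k(y) elements with v_{k+1} = 1. Put z_v = z on the first half of the cube and z_v = z̄ on the second. Proposition 7, with μ = 2λ, then estimates

$$\mathbb E\,z^{R_k(x)}\bar z^{R_k(y)}=\mathbb E|\Phi_k(z)|^2 .$$

The main term is |e^{λ(z−1)}|².

Put γ = log₂(4/3) = 0.4150…. Since λ is bounded below, (3/4)^k = O(N^{−γ}). Expanding the square and using |e^{λ(z−1)}| ≤ 1, we obtain

$$\mathbb E\big|\Phi_k(z)-e^{\lambda(z-1)}\big|^2=O\left(N^{-\gamma}e^{16\tau\lambda/3}\log N+\frac{e^{4\tau\lambda}}\kappa\right),\tag{3}$$

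uniformly in z.

**(a)** Take z = 0 and τ = 1, and multiply (3) by e^{2λ}. Since e^λ ≤ κ^{1/18} ≤ N^{1/18},

$$\mathbb E\left(\frac{d_k(0)}{Ne^{-\lambda}}-1\right)^2=O\left(N^{-\gamma}e^{22\lambda/3}\log N+\frac{e^{6\lambda}}\kappa\right)=O\left(N^{11/27-\gamma}\log N+\kappa^{-2/3}\right).$$

This tends to zero, because 11/27 = 0.4074… < γ.

**(b)** Take τ = 2 and integrate (3) over the unit circle. Parseval's identity and e^λ ≤ κ^{1/40} give

$$\mathbb E\sum_{r\ge0}\left(\frac{d_k(r)}N-\frac{e^{-\lambda}\lambda^r}{r!}\right)^2=O\left(N^{4/15-\gamma}\log N+\kappa^{-4/5}\right)=O(\kappa^{-1/7}),$$

since γ − 4/15 > 0.148 > 1/7. By Markov's inequality the sum is whp at most κ^{−1/10}. This proves (b). ∎

**Remark (the condition κ → ∞ is necessary).** Suppose that κ is bounded, N → ∞ and k = log₂N + O(1). Then G/2G ≅ 𝔽₂^m with k = m + O(1). Fix a large integer u. With probability at least 1/2, the images of a₁, …, a_{m−u} in G/2G are independent. The remaining boundedly many images then lie in their span with probability bounded away from zero. On that event d_k(0)/N ≥ 1 − 2^{−u}. For large u this exceeds e^{−λ} by a positive constant, so the Poisson law fails.

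## 5. Proof of Theorem 3

We prove the following estimate for all groups.

**Proposition 8.** Fix a real z ≥ 0 and δ > 0. If N → ∞ and λ_k → ∞, then whp

$$\Phi_k(z)\le e^{(z-1+\delta)\lambda_k}.$$

*Deduction of Theorem 3.* Take δ small in terms of η and ε. With z = 0 we get d_k(0) ≤ Ne^{−(1−δ)λ} < 1, which proves (a).

For (b), take z = 1+ε. The number of x with R_k(x) ≥ (1+ε)λ is at most

$$N\Phi_k(z)\,z^{-(1+\varepsilon)\lambda}\le Ne^{-(I(\varepsilon)-\delta)\lambda}<1 .$$

Similarly, z = 1−ε shows that the number of x with R_k(x) ≤ (1−ε)λ is at most Ne^{−(I(−ε)−δ)λ}. This is also less than 1, since I(−ε) ≥ I(ε). ∎

The rest of this section proves Proposition 8. By passing to subsequences, we may assume that either κ → ∞ or κ is constant.

### 5.1 Reduction to bounded mean

Since R_{i+1}(x) = R_i(x) + R_i(x − a_{i+1}), we have

$$\mathbb E\big[\Phi_{i+1}(z)\mid a_1,\dots,a_i\big]=\Phi_i(z)^2 .\tag{4}$$

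Fix 0 < σ < 1 and an index j. By (4) and Markov's inequality, with probability at least 1 − σ,

$$\Phi_{j+i}(z)\le(2^i/\sigma)\,\Phi_{j+i-1}(z)^2\qquad\text{for all }i\ge1 .$$

Since ∏_{i≥1}(2^i/σ)^{2^{−i}} = 4/σ, on this event

$$\Phi_k(z)\le\big(4\Phi_j(z)/\sigma\big)^{2^{k-j}}\qquad\text{for all }k\ge j.\tag{5}$$

Put Λ = σ^{−1}log(4/σ). We will choose j = j(G) so that λ_j stays bounded as N → ∞, λ_j ≥ Λ, and

$$\mathbb P\big(\Phi_j(z)>e^{(z-1+2\sigma)\lambda_j}\big)\le2\sigma+o(1).\tag{6}$$

This suffices. Indeed, k ≥ j for large N, and 4/σ ≤ e^{σλ_j}. So (5) and (6) give Φ_k(z) ≤ e^{(z−1+3σ)λ_k} with probability at least 1 − 3σ − o(1). Since σ is arbitrary, Proposition 8 follows.

### 5.2 The case κ → ∞

Choose j with Λ ≤ λ_j < 2Λ. Since λ_j is bounded, Theorem 2(b) shows that the total variation distance between (d_j(r)/N)_{r≥0} and the Poisson law of mean λ_j tends to zero in probability. This gives (6) for z ≤ 1.

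For z > 1, put D = log Φ_j(z) − (z−1)λ_j. Write D⁺ and D⁻ for its positive and negative parts. Jensen's inequality and (4) give

$$\mathbb E\log\Phi_j(z)\le2^j\log\Phi_0(z)=2^j\log\left(1+\frac{z-1}N\right)\le(z-1)\lambda_j ,$$

so ED ≤ 0.

The terms of Σ_r d_j(r)z^r/N are nonnegative. Keeping a large fixed number of them and using Theorem 2(b) shows that D⁻ → 0 in probability. Also D⁻ is bounded, because Φ_j(z) ≥ 1. Hence ED⁺ ≤ ED⁻ → 0, and (6) follows.

### 5.3 The case of constant κ

Write G = P ⊕ H, where P is a 2-group and |H| is odd. Then

$$\kappa=|2P|\,|H|,\qquad P/2P\cong\mathbb F_2^m,\qquad N=2^m\kappa,$$

and m → ∞. Take j = m+t, where t is a constant that is large in terms of σ, z and κ. Then λ_j = 2^t/κ ≥ Λ.

Let b = (b₁,…,b_j) be the P-components of a₁, …, a_j. For y ∈ P put

$$F_y=\{v\in\{0,1\}^j:v\cdot b=y\}.$$

We show that these fibres have nearly equal sizes, and that the H-components behave independently on each fibre.

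Let M be the m×j matrix over 𝔽₂ whose columns are the b_i modulo 2P. It is uniformly distributed. Let C = ker M, and let 𝓔 be the event that M has rank m. Then P(𝓔) ≥ 1 − 2^{−t}, and dim C = t on 𝓔. We identify 𝔽₂^j with {0,1}^j and write ⊕ for its addition.

**Step 1: the sizes of the fibres.** On 𝓔, the vectors v with v·b ∈ y + 2P form a coset u ⊕ C. Extend each nontrivial character of 2P, in a fixed way, to a character ψ of P. Orthogonality of characters on 2P gives

$$|F_y|=\frac{2^t}{|2P|}(1+\theta_y),\qquad|\theta_y|\le\sum_\psi\Big|\mathbb E_{c\in C}\,\psi\big((u\oplus c)\cdot b\big)\Big| ,\tag{7}$$

where the sum has fewer than κ terms.

Fix one such ψ. It is nontrivial on 2P, so its order is 2^s with s ≥ 2. Also 2^s ≤ 2κ. Write ψ(b_i) = ζ^{β_i}, where ζ is a primitive 2^s-th root of unity and the β_i are integers.

Consider the integer-valued function

$$c\mapsto u_i\oplus c_i=\tfrac12\big(1-(-1)^{u_i+c_i}\big).$$

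Its s-fold difference in directions h¹, …, h^s ∈ C is ±2^{s−1}h¹_i⋯h^s_i. Let h* be the coordinatewise product of h¹, …, h^s. The s-fold multiplicative difference of c ↦ ψ((u⊕c)·b) is therefore (−1)^{β·h*}. Repeated use of the Cauchy–Schwarz inequality (Weyl differencing) gives

$$\Big|\mathbb E_{c\in C}\,\psi\big((u\oplus c)\cdot b\big)\Big|^{2^s}\le W_\psi:=\mathbb E_{h^1,\dots,h^s\in C}(-1)^{\beta\cdot h^*}.\tag{8}$$

The quantity W_ψ does not depend on u. It is nonnegative whether or not 𝓔 holds. Hence

$$\mathbb E[W_\psi\mathbf 1_{\mathcal E}]\le2^{-ts}\sum_{h^1,\dots,h^s\in\mathbb F_2^j}\mathbb E\Big[\mathbf 1_{\{Mh^1=\dots=Mh^s=0\}}(-1)^{\beta\cdot h^*}\Big].\tag{9}$$

There are at most 2^{s²+jr} tuples of rank r, and each lies in ker M with probability 2^{−mr}. So the tuples of rank less than s contribute at most s2^{s²−t} to (9).

Now consider a linearly independent tuple. The vector β mod 2 is a fixed nontrivial combination of the rows of M, because ψ^{2^{s−1}} is a nontrivial character of P/2P. Conditional on Mh¹ = ⋯ = Mh^s = 0, it is therefore uniform on ⟨h¹,…,h^s⟩^⊥. So the expectation in (9) equals 2^{−ms} if h* ∈ ⟨h¹,…,h^s⟩, and is zero otherwise.

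Since s ≥ 2, each of the 2^s linear forms on 𝔽₂^s differs from the product x₁⋯x_s at some point. So at most 2^s(2^s−1)^j tuples have h* in their span. Altogether,

$$\mathbb E[W_\psi\mathbf 1_{\mathcal E}]\le s2^{s^2-t}+2^s(1-2^{-s})^j=O_\kappa(2^{-t})+o(1).$$

By Markov's inequality, (7) and (8), we can fix t so large that the following holds with probability at least 1 − σ − o(1):

$$\mathcal E\text{ occurs, and }|\theta_y|\le\frac\sigma{1+z}\text{ for all }y\in P.\tag{10}$$

**Step 2: independence on a fibre.** Conditional on 𝓔, the space C is a uniformly random t-dimensional subspace of 𝔽₂^j. It is thus the row space of a uniformly random t×j matrix of full rank. Since t is fixed and j → ∞, whp every vector of 𝔽₂^t occurs as a column of that matrix. Equivalently,

$$\text{every linear functional on }C\text{ has the form }c\mapsto c_i\text{ for some }i.\tag{11}$$

Condition on a value of b satisfying (10) and (11). On any coset u ⊕ C, the functions v ↦ 1 − 2v_i include, up to sign, all the characters of C. The character table of C is invertible modulo every odd prime. So the vectors (1,v), v ∈ u ⊕ C, are linearly independent modulo every odd prime. In particular, each F_y is free with respect to the group H.

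Let x′ be uniform in H. The H-components of the a_i are independent of b. By Lemma 5 applied to H, the variable R_j((y,x′)) is binomial with parameters |F_y| and 1/|H|. (This is trivial if H = 0.) Consequently

$$\mathbb E[\Phi_j(z)\mid b]=\frac1{|P|}\sum_{y\in P}\left(1+\frac{z-1}{|H|}\right)^{|F_y|}\le\max_{y\in P}e^{(z-1)(1+\theta_y)\lambda_j}\le e^{(z-1+\sigma)\lambda_j}.$$

By Markov's inequality, the event in (6) has conditional probability at most e^{−σλ_j} ≤ σ. Adding the probability that (10) or (11) fails proves (6). This completes the proof of Proposition 8. ∎

## 6. Proof of Theorem 1

For k = O(log N), the elements a₁, …, a_k are distinct with probability 1 − O(k²/N). Conditional on this event they form a uniformly random k-element subset. So the whp statements of Theorems 2 and 3 also hold for random subsets.

**Lower bound.** Take G = ℤ/N, for which κ ≥ N/2. Let k be the largest integer with 2^k ≤ N log(N/2)/18. By Theorem 2(a), the subset sums of a random k-element subset whp fail to cover G. The covering probability is nondecreasing in k, so

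$$f(N)\ge k+1>\log_2\frac{N\log(N/2)}{18}=L-\log_218-o(1).$$

Since log₂18 < 4.17, this exceeds L − 4.17 for large N.

**Upper bound.** Theorem 3 holds along every sequence of groups, and hence uniformly over the groups of order N. By part (a), f(N) ≤ ⌈L + log₂(1+η)⌉ for each fixed η > 0 and all large N.

**Uniformity.** Since ε < 1, we have g_ε(N) ≥ f(N). Theorem 3(b) gives

$$g_\varepsilon(N)\le\big\lceil L+\log_2(1/I(\varepsilon))+o(1)\big\rceil .$$

Thus g_ε(N) = L + O_ε(1). ∎

**What remains open.** For cyclic groups we have located the covering threshold between λ = (1/18 − o(1))log N and λ = (1+o(1))log N. I expect the upper value, which is the coupon-collector prediction, to be correct. That is not proved here.
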